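\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Vol}{Vol}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Areas of triangles determined by a subset of $\R^3$]{Areas of triangles determined by a subset of $\R^3$, and pinned volumes in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{configurations, simplices, volumes, Hausdorff dimension, decoupling}
\subjclass[2020]{28A78, 28A80, 42B20}

\begin{abstract}
We prove that a Borel subset of $\R^3$ of Hausdorff dimension larger than $2\sqrt3-2=1.464\ldots$ determines a set of triangle areas of positive Lebesgue measure, even with one vertex held fixed. The best earlier threshold was $3/2$. The proof rests on an $L^4$ estimate on the space of lines, obtained by decoupling. We also show that in $\R^d$, $d\ge 3k+1$, dimension larger than $k$ does not force a positive measure set of $(k+1)$-volumes over any fixed base.
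\end{abstract}

\maketitle

\section{Introduction and main results}

How large must a fractal set be before the configurations inside it realize a positive measure set of values of a given geometric quantity? For distances this is Falconer's problem \cite{Falconer}, whose solution at the conjectured threshold $d/2$ was recently announced in \cite{OpenAI}. Here we consider volumes. For $E\subset\R^d$ and $1\le k<d$, let $\Vol_{k+1}(E)$ be the set of volumes of $(k+1)$-simplices with vertices in $E$. We write $\Vol_{k+1}^{(x_1,\dots,x_j)}(E)$ for the subset obtained when $j$ of the vertices are pinned at $x_1,\dots,x_j$, and $\mathcal L$ for Lebesgue measure on $\R$.

A $k$-plane spans only the volume $0$, so one must assume at least that $\hdim(E)>k$. Confirming a conjecture from \cite{GGIP}, Shmerkin and Yavicoli \cite{SY} proved that this suffices when $d=k+1$, even with a whole base of $k+1$ vertices pinned. Their theorem is stated for all $d>k$, but Gaitan Montejo and Palsson \cite{GP} observed that the proof covers only $d=k+1$, and obtained the threshold $\max\{k,d-k\}$ in general. After further work in \cite{PP}, Borges, Foster, Iosevich, Ou and Palsson \cite{BFIOP} lowered this to
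\[
\max\Big\{k,\ \frac{d-k+1}{2}\Big\},
\]
again with a pinned base. So the threshold $k$ is correct for $d\le 3k-1$.

The first case left open is that of triangles in $\R^3$. There the threshold of \cite{BFIOP} is $3/2$, and to our knowledge nothing better was known even with no pinned vertices. One reason to regard $3/2$ as a barrier is that for the related quantity $(y-x)\cdot(z-x)$, Falconer's lattice sets show that no smaller exponent works. Our main result passes this barrier.

\begin{theorem}\label{thm:main}
Let $E\subset\R^3$ be a Borel set with $\hdim(E)>2\sqrt3-2$. Then there is $x\in E$ such that
\[
\Vol_2^{(x)}(E)=\{\Vol_2(x,y,z):y,z\in E\}
\]
has positive Lebesgue measure. In particular, $\mathcal L(\Vol_2(E))>0$.
\end{theorem}

The idea is to average over the pin $x$ and view the result as a function of the line through $y$ and $z$. The frequencies of such a function lie on the characteristic cone of John's equation \cite{John}, which is a cone over the hyperbolic paraboloid. Its curvature gives an $L^4$ estimate that is stronger than the $L^2$ bound. The difficulty is that this surface contains lines, so decoupling produces long thin rectangles as well as squares. We control the rectangles by averaging over their orientation.

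Our second result shows that the statement of \cite{SY} fails, in its pinned form, almost as soon as one leaves the range covered by \cite{BFIOP}. The lattice obstruction in \cite{BFIOP} shows failure for $d>2k(k+1)$.

\begin{theorem}\label{thm:example}
Let $k\ge1$, $d\ge 3k+1$ and $s<k+\frac1{2k+2}$. There is a compact set $E\subset\R^d$ with $\hdim(E)\ge s$ such that
\[
\mathcal L\big(\Vol_{k+1}^{(x_0,\dots,x_k)}(E)\big)=0\quad\text{for all }x_0,\dots,x_k\in E.
\]
\end{theorem}

Thus, for each $k$, the only ambient dimension in which the threshold $k$ for a pinned base remains undecided is $d=3k$. For $k=1$ this is $\R^3$.

Theorem \ref{thm:main} falls short of the statement one would most like, namely that $\hdim(E)>1$ suffices in $\R^3$. We can neither prove nor disprove this. Note also that we pin one vertex, while \cite{BFIOP} pins two. Our exponent is dictated by the thin rectangles: if only squares occurred, the same computation would give $10/7$.

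Several ingredients come from earlier work. The removal of heavy tubes, followed by a refined decoupling estimate, is the strategy of Guth, Iosevich, Ou and Wang \cite{GIOW} for pinned distances; see also \cite{GMW}. The role of rectangles for the hyperbolic paraboloid was identified in \cite{GMO}, and we use the bilinear decoupling theorem of Demeter and Wu \cite{DW}. As in \cite{GP,BFIOP}, the abundance of spanned lines comes from \cite{Ren,BOZ}.

\section{Areas of triangles: proof of Theorem \ref{thm:main}}

\subsection{Preliminaries}

We denote by $S(\varrho)$ the closed $\varrho$-neighbourhood of a set $S$, and by $L_{yz}$ the line through $y$ and $z$. A measure $\mu$ is \emph{$s$-Frostman} if $\mu(B(x,\varrho))\lesssim\varrho^s$ for all $x$ and $\varrho$. Implicit constants never depend on the small parameter $\delta$. Fourier transforms are taken with respect to the characters $e^{i\eta t}$.

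We need the following form of Ren's radial projection theorem \cite{Ren}. It is the case of lines in \cite[Theorem 4.4]{BOZ}, and is stated in this form in \cite[\S2]{BFIOP}.

\begin{theorem}\label{thm:thin}
Let $0<s<\min\{s',2\}$. Let $\mu_1,\mu_2$ be $s'$-Frostman probability measures on $\R^3$ which have disjoint compact supports and give zero mass to every plane. Then there is a Borel set $G\subset\spt\mu_1\times\spt\mu_2$ with $(\mu_1\times\mu_2)(G)>0$ such that
\begin{equation}\label{eq:thin}
\mu_i\big(L_{yz}(\varrho)\big)\lesssim\varrho^s\qquad\text{for } (y,z)\in G,\ \varrho>0,\ i=1,2.
\end{equation}
\end{theorem}

We parametrize non-horizontal lines by $u=(u_0,u_1,u_2,u_3)\in\R^4$:
\[
L_u=\{(u_0+hu_1,\ u_2+hu_3,\ h):h\in\R\}.
\]
Let $x_*=(-1,0,0)$, and suppose $x$ is close to $x_*$ and $u$ is close to $0$. Let $a=a(x,u)$ be the height of the point of $L_u$ nearest to $x$. The vector from $x$ to that point is orthogonal to $(u_1,u_3,1)$, so it has the form
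\[
t\,(1,\ b,\ -u_1-bu_3),
\]
with $t=t(x,u)$ close to $1$ and $b=b(x,u)$ close to $0$. The line through $x$ in this direction is the \emph{altitude} $N(x,u)$. Put $\phi(x,u)=\log\dist(x,L_u)$. Differentiating the minimum that defines the distance gives
\begin{equation}\label{eq:cone}
\nabla_u\phi=\lambda\,(1,a,b,ab),\qquad \lambda=t/\dist(x,L_u)^2.
\end{equation}
At $u=0$ we have $(\lambda,a,b)=\big(-x_1/(x_1^2+x_2^2),\,x_3,\,x_2/x_1\big)$, which is a local diffeomorphism at $x_*$. Hence, near $(x_*,0)$,
\begin{equation}\label{eq:nondeg}
|\nabla_u\phi(x,u)-\nabla_u\phi(x',u)|\gtrsim|x-x'|.
\end{equation}

The analytic core of the paper is the following estimate, proved in Section \ref{sec:L4}.

\begin{proposition}\label{prop:L4}
Given $1<s<2$ and a small $\e>0$, there are $\kappa,c>0$ with the following property. Let $\mu$ be an $s$-Frostman probability measure on $B(x_*,c)$ and let $\delta>0$ be small. Let $(h_x)$ be a measurable family of functions on $\R$ with
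\[
\|h_x\|_\infty+\|h_x\|_2\lesssim1,\qquad \spt\widehat{h_x}\subset[(1-\kappa)/\delta,\,(1+\kappa)/\delta].
\]
Call a line $N$ \emph{heavy} if $\mu(N(\varrho))\ge\delta^{-\e}\varrho^s$ for some $\varrho\ge\delta^{1/2}$. Then there is a function $\Gamma$ on $\R^5$, with Fourier support in $B(0,C/\delta)$, such that
\begin{equation}\label{eq:L4}
\|\Gamma\|_4^4\lesssim\delta^{\,s+\frac12(1+(s-1)^2)-C\e}
\end{equation}
and, for all $|u|\le c/2$ and $\ell\in\R$,
\begin{equation}\label{eq:bad}
\Big|\int h_x\big(\ell+\phi(x,u)\big)\,d\mu(x)-\Gamma(u,\ell)\Big|\lesssim\delta+\mu\{x:N(x,u)\text{ is heavy}\}.
\end{equation}
Here $C$ is an absolute constant.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $2\sqrt3-2<s<s'<\min\{\hdim(E),2\}$, so that $s^2+4s-8>0$. Let $\e>0$ be small in terms of $s$, and let $\kappa,c$ be given by Proposition \ref{prop:L4}. By Frostman's lemma, a compact subset of $E$ carries an $s'$-Frostman probability measure $\mu_0$. If some plane has positive $\mu_0$-mass, then $E$ meets it in dimension larger than $1$, and the planar case of \cite[Theorem 1.1]{SY} finishes the proof. So assume that all planes are null.

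Choose non-collinear points $x_*,y_*,z_*\in\spt\mu_0$. Interchanging $y_*$ and $z_*$ if necessary, we may assume that $y_*$ is not the point of $L_{y_*z_*}$ nearest to $x_*$. After a similarity, $L_{y_*z_*}=L_0$ and $x_*=(-1,0,0)$. Let $\mu,\mu_1,\mu_2$ be the normalized restrictions of $\mu_0$ to sufficiently small closed balls about $x_*,y_*,z_*$, and take $G$ from Theorem \ref{thm:thin}.

Let $\rho$ be the image of $(\mu_1\times\mu_2)|_G$ under the map $(y,z)\mapsto(u,\ell)$ defined by $L_u=L_{yz}$ and $\ell=\log(|y-z|/2)$. If the image of $(y,z)\in G$ lies in a ball of radius $\varrho$, then every pair mapped into that ball lies in $L_{yz}(C\varrho)$. By \eqref{eq:thin}, $\rho$ is therefore $2s$-Frostman. Since $\log\Vol_2(x,y,z)=\ell+\phi(x,u)$, it is enough to prove that, for $\mu$-almost all $x$, the image $\nu_x$ of $\rho$ under $(u,\ell)\mapsto\ell+\phi(x,u)$ is absolutely continuous.

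We first check that heavy altitudes are rare. Fix $x$ and $y$. If $e$ is a unit vector along the altitude from $x$ to $L_{yz}$, then $L_{yz}$ is parallel to $(y-x)-((y-x)\cdot e)e$. This is the vector from the foot of the altitude to $y$, and it has length $\gtrsim1$. So knowing the direction of the altitude up to an error $\varrho$ confines $z$ to the $C\varrho$-neighbourhood of a single line, which we may take to be spanned by a pair in $G$. By \eqref{eq:thin}, for each $x$ the altitude is within angle $\varrho$ of a given direction on a set of $\rho$-measure $\lesssim\varrho^s$. Consequently
\[
\iint\mu\big(N(x,u)(\varrho)\big)\,d\mu(x)\,d\rho(u,\ell)\lesssim\iint\Big(\frac{\varrho}{|x-x'|}\Big)^s d\mu(x)\,d\mu(x')\lesssim\varrho^s,
\]
because $s<s'$. Markov's inequality, applied for each dyadic $\varrho$, gives
\begin{equation}\label{eq:rare}
(\mu\times\rho)\{N(x,u)\text{ is heavy}\}\lesssim\delta^{\e}\log(1/\delta).
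\end{equation}

Now choose a Schwartz function $\varphi$ with $\spt\widehat\varphi\subset[1-\kappa,1+\kappa]$ and a geometric sequence $\delta_j\to0$ such that $\sum_j\widehat\varphi(\delta_j\eta)=1$ for all large positive $\eta$. Write $\varphi_\delta=\delta^{-1}\varphi(\cdot/\delta)$. As $\nu_x$ is a real measure, it is absolutely continuous whenever $\sum_j\|\nu_x*\varphi_{\delta_j}\|_1<\infty$.

Let $I$ be a bounded interval containing the $1$-neighbourhood of $\spt\nu_x$ for all $x\in\spt\mu$. The $L^1$ norm of $\nu_x*\varphi_\delta$ off $I$ is $O(\delta)$. By duality, its norm on $I$ equals $\int h_x\,d\nu_x$, where $h_x$ is the convolution of $\overline{\varphi_\delta(-\,\cdot)}$ with a function bounded by $\mathbf 1_I$. These functions $h_x$ satisfy the hypotheses of Proposition \ref{prop:L4}. By \eqref{eq:bad}, \eqref{eq:rare} and H\"older's inequality,
\[
\int\|\nu_x*\varphi_\delta\|_1\,d\mu(x)\lesssim\delta^{\e/2}+\Big(\int|\Gamma|^4\,d\rho\Big)^{1/4}.
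\]
Since $\Gamma$ has frequencies $O(1/\delta)$, the function $|\Gamma|^4$ is dominated by its convolution with a rapidly decaying kernel at scale $\delta$. As $\rho$ is $2s$-Frostman, \eqref{eq:L4} yields
\[
\int|\Gamma|^4\,d\rho\lesssim\delta^{2s-5}\|\Gamma\|_4^4\lesssim\delta^{\frac12(s^2+4s-8)-C\e}.
\]
The exponent is positive if $\e$ is small. Summing over $\delta=\delta_j$ completes the proof. \qed

\section{An $L^4$ estimate on the space of lines}\label{sec:L4}

In this section we prove Proposition \ref{prop:L4}. Put
\[
r=\delta^{1/2},\qquad r_1=\delta^{1/2-\e},\qquad \xi(x,u)=(a(x,u),b(x,u)).
\]
We write $A\lessapprox B$ for $A\lesssim\delta^{-C\e}B$ with $C$ absolute. A function is \emph{negligible} if its norms in $L^2(\R^5)$ and $L^\infty(\R^5)$ are $O(\delta^{100})$. Two large powers of two $K_0\le K$, depending only on $\e$, will be chosen in \S\ref{sec:dec}. We set $\kappa=K^{-3}$, and take $c$ so small that $|\lambda-1|\le\kappa$ whenever $|x-x_*|,|u|\le c$.

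\subsection{Wave packets}

To each $\tau=(a_0,b_0)$ we attach linear coordinates on $\R^4$:
\[
U_0=u\cdot(1,a_0,b_0,a_0b_0),\quad U_1=u_1+b_0u_3,\quad U_2=u_2+a_0u_3,\quad U_3=u_3.
\]
They have Jacobian $1$, and in them \eqref{eq:cone} becomes
\begin{equation}\label{eq:coneU}
\nabla_U\phi=\lambda\,\big(1,\ a-a_0,\ b-b_0,\ (a-a_0)(b-b_0)\big).
\end{equation}
The point of $L_u$ at height $a_0$ is $F=(U_0-b_0U_2,\,U_2,\,a_0)$. Consider the segment
\[
N_\tau(u)=\{F+t\omega:|t|\le2\},\qquad \omega=(1,b_0,-U_1).
\]
It does not depend on $U_3$, and it is a Lipschitz function of $(U_0,U_1,U_2)$. If $\tau=\xi(x,u)$, it is a piece of the altitude $N(x,u)$.

Let $R(\tau,x,u)\in\R^2$ be the difference between $x$ and the point of $N_\tau(u)$ with the same first coordinate. Then $R$ vanishes at $\tau=\xi(x,u)$, and $R(\tau,x_*,0)=(b_0,-a_0)$. So on a fixed neighbourhood of $(0,x_*,0)$ there is a smooth invertible matrix function $M$ with
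\begin{equation}\label{eq:residual}
\xi(x,u)-\tau=MR,\qquad\text{whence}\qquad|\xi(x,u)-\tau|\sim\dist(x,N_\tau(u)).
\end{equation}
Fix a small half-open square $Q$ centred at $0$ such that \eqref{eq:residual} applies for $\tau\in Q$. Decreasing $c$, we may assume that $\xi$ takes values in the middle half of $Q$.

Let $\chi\in C_c^\infty(\R^2)$ be nonnegative with $\sum_{n\in\Z^2}\chi(\cdot-n)=1$. Let $\chi_0:\R^4\to[0,1]$ be smooth, supported in $B(0,c)$, and equal to $1$ for $|u|\le c/2$. For $\tau$ in a grid $\mathcal T=(\tau_0+r\Z^2)\cap Q$, put
\[
f_\tau(u,\ell)=\chi_0(u)\int\chi\Big(\frac{\xi(x,u)-\tau}{r}\Big)\,h_x\big(\ell+\phi(x,u)\big)\,d\mu(x).
\]

\begin{lemma}\label{lem:L2}
The shift $\tau_0$ can be chosen so that $\sum_{\tau\in\mathcal T}\|f_\tau\|_2^2\lesssim\delta^s$.
\end{lemma}

\begin{proof}
By Plancherel in $\ell$, the average of the sum over $\tau_0\in[0,r]^2$ is a constant multiple of
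\[
\iiint\widehat{h_x}(\eta)\overline{\widehat{h_{x'}}(\eta)}\Big[\int A(u)\,e^{i\eta(\phi(x,u)-\phi(x',u))}\,du\Big]d\eta\,d\mu(x)\,d\mu(x'),
\]
where $A(u)=\chi_0(u)^2X\big((\xi(x,u)-\xi(x',u))/r\big)$ and $X$ is the autocorrelation of $\chi$. The derivatives of $A$ of order $j$ are $O\big((1+|x-x'|/r)^j\big)$. The function $(\phi(x,\cdot)-\phi(x',\cdot))/|x-x'|$ has bounded derivatives, and its gradient is bounded below by \eqref{eq:nondeg}. Since $\eta\sim1/\delta$, each integration by parts gains a factor $\delta/|x-x'|+r$. The bracket is thus $\lesssim(1+|x-x'|/\delta)^{-10}+r^{10}$. The lemma follows from $\|h_x\|_2\lesssim1$ and the Frostman condition.
\end{proof}

Next we remove the heavy tubes. If $\chi((\xi(x,u)-\tau)/r)\ne0$, then $N_\tau(u)$ lies in the $C_1r$-neighbourhood of $N(x,u)$, for some constant $C_1$. Consider the set of $(U_0,U_1,U_2)$ for which $N_\tau(u)$ lies in the $C_1r$-neighbourhood of some line that is not heavy. Let $\psi_\tau:\R^3\to[0,1]$ equal $1$ on this set, vanish off its $r$-neighbourhood, and have derivatives of order $j$ of size $O(r^{-j})$. We regard $\psi_\tau$ as a function of $u$. Then
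\begin{equation}\label{eq:light}
\psi_\tau(u)\ne0\quad\Longrightarrow\quad\mu\big(N_\tau(u)(\varrho)\big)\lessapprox\varrho^s\ \text{ for all }\varrho\ge r.
\end{equation}
Set $g_\tau=\psi_\tau f_\tau$. A pin $x$ can contribute to $\sum_\tau(f_\tau-g_\tau)$ at $u$ only if $N(x,u)$ is heavy. So \eqref{eq:bad} holds with $\sum_\tau g_\tau$ in place of $\Gamma$.

\begin{lemma}\label{lem:freq}
Each $g_\tau$ differs by a negligible function from a function $\tilde g_\tau$ whose frequency in $\ell$ is $O(1/\delta)$, and whose frequencies $\zeta_j$, dual to $U_j$, satisfy
\begin{equation}\label{eq:freq}
|\delta\zeta_0-1|\le4\kappa,\qquad|\delta\zeta_1|,|\delta\zeta_2|\le r_1,\qquad|\delta\zeta_3|\le r_1^2.
\end{equation}
\end{lemma}

\begin{proof}
The function $g_\tau$ is a superposition, with weight $\widehat{h_x}(\eta)e^{i\eta\ell}\,d\eta\,d\mu(x)$, of the functions $Ae^{i\eta\phi}$, where $A=\chi_0\psi_\tau\chi((\xi-\tau)/r)$. Use the variables $y=(U_0/r,U_1/r,U_2/r,U_3)$. Since $R$ does not depend on $U_3$, \eqref{eq:residual} shows that $(\xi-\tau)/r$ and all its $y$-derivatives are bounded on $\spt A$. Hence so are the $y$-derivatives of $A$.

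By \eqref{eq:coneU} and $\eta r^2\sim1$, every $y$-derivative of $\eta\phi$ of positive order is bounded on $\spt A$, except for $\partial_{y_0}(\eta\phi)=r\eta\lambda$. Moreover $|\delta\eta\lambda-1|\le3\kappa$. If the $j$th condition in \eqref{eq:freq} fails, the phase $\eta\phi-\zeta\cdot U$ has $y_j$-derivative $\gtrsim\delta^{-\e}$. Repeated integration by parts shows that the Fourier transform of $Ae^{i\eta\phi}$ is then $O(\delta^n(1+|\zeta|)^{-10})$ for every $n$. Define $\tilde g_\tau$ by restricting $\widehat{g_\tau}$ to the region \eqref{eq:freq}.
\end{proof}

We take $\Gamma=\sum_\tau\tilde g_\tau$. It satisfies \eqref{eq:bad} and has the required Fourier support. It remains to prove \eqref{eq:L4}.

\subsection{Decoupling}\label{sec:dec}

We use the bilinear $\ell^2$ decoupling theorem of Demeter and Wu \cite{DW}.

\begin{theorem}\label{thm:DW}
Partition $[0,1]^2$ into squares $\theta$ of side $1/K$. Suppose that $f_\theta\in L^4(\R^3)$ has Fourier support within distance $K^{-2}$ of $\{(a,b,ab):(a,b)\in\theta\}$. Let $P,P'$ be squares which are unions of $\theta$'s and are separated by at least $1/K_0$ in each of the two coordinates. Then
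\[
\int_{\R^3}\Big|\sum_{\theta\subset P}f_\theta\Big|^2\Big|\sum_{\theta\subset P'}f_\theta\Big|^2\le C(K_0,\e)\,K^{\e}\Big(\sum_\theta\|f_\theta\|_4^2\Big)^2.
\]
\end{theorem}

The usual formulation has separation comparable to $1$ and disjoint Fourier supports. The version above follows by rescaling the two coordinates and splitting the squares into boundedly many separated families.

Define weights
\[
w_\tau(u)=\int\Big(1+\frac{\dist(x,N_\tau(u))}{r}\Big)^{-3}d\mu(x).
\]
If $(U_0,U_1,U_2)$ moves by at most $tr$, then $w_\tau$ changes by a factor of at most $C(1+t)^3$, with $C$ absolute. By \eqref{eq:residual}, $\sum_\tau w_\tau\lesssim1$ on $B(0,c)$. For a dyadic half-open subrectangle $\sigma$ of $Q$ with sides $\alpha\times\beta$, put
\[
g_\sigma=\sum_{\tau\in\mathcal T\cap\sigma}g_\tau,\qquad\tilde g_\sigma=\sum_{\tau\in\mathcal T\cap\sigma}\tilde g_\tau,\qquad W_\sigma=\max\{\alpha,\beta\}^2+\sum_{\tau\in\mathcal T\cap\sigma}w_\tau.
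\]
These weights have two useful properties. They decrease when we pass to a subrectangle. Also, if $\sigma$ is cut into $K\times K$ congruent pieces $\theta$, then $W_\sigma=\sum_\theta W_\theta$. Let
\[
S(\alpha,\beta)=\sum_\sigma\int_{\R^5}\frac{|\tilde g_\sigma|^4}{W_\sigma},
\]
where the sum runs over the dyadic rectangles with sides $\alpha\times\beta$.

\begin{lemma}\label{lem:rec}
If $\alpha,\beta\ge K^3r_1$, then
\[
S(\alpha,\beta)\le16^4\Big[S\Big(\frac\alpha{K_0},\beta\Big)+S\Big(\alpha,\frac\beta{K_0}\Big)+S\Big(\frac\alpha{K_0},\frac\beta{K_0}\Big)\Big]+C(K_0,\e)K^\e\,S\Big(\frac\alpha K,\frac\beta K\Big).
\]
\end{lemma}

\begin{proof}
We use the broad--narrow argument of \cite{BG}. Cut $\sigma$ into $K_0\times K_0$ cells. Call two cells \emph{transverse} if their row indices differ by at least $2$ and so do their column indices. At a given point, let $P$ be a cell maximizing $|\tilde g_P|$. If some cell $P'$ transverse to $P$ has $|\tilde g_{P'}|\ge K_0^{-2}|\tilde g_P|$, then $|\tilde g_\sigma|^4\le K_0^{12}|\tilde g_P\tilde g_{P'}|^2$. Otherwise the cells transverse to $P$ contribute at most $|\tilde g_P|$ in total. The remaining cells form at most three rows and three columns, which overlap in at most nine cells. Hence
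\[
|\tilde g_\sigma|^4\le16^4\sum_{\sigma'}|\tilde g_{\sigma'}|^4+K_0^{12}\sum_{P,P'\text{ transverse}}|\tilde g_P\tilde g_{P'}|^2,
\]
where $\sigma'$ runs over all rows, columns and cells. Since $W_{\sigma'}\le W_\sigma$, the first sum accounts for the bracket in the statement.

Fix transverse cells $P,P'$. Let $U$ be the coordinates attached to the lower left corner of $\sigma$, and set $V=\delta^{-1}(U_0,\alpha U_1,\beta U_2,\alpha\beta U_3)$. Suppose $\tau\in\sigma$ corresponds to $(a',b')$ when $\sigma$ is rescaled to $[0,1)^2$. The coordinates attached to $\tau$ are then
\begin{equation}\label{eq:rescale}
\delta\,V\cdot(1,a',b',a'b'),\qquad\frac\delta\alpha(V_1+b'V_3),\qquad\frac\delta\beta(V_2+a'V_3),\qquad\frac{\delta}{\alpha\beta}V_3.
\end{equation}
By \eqref{eq:freq}, the $V$-frequencies of $\tilde g_\tau$ therefore lie within $O(K^{-3})$ of $(1,a',b',a'b')$. (Restricting the radial frequency in order to replace a cone by a cylinder is a device from \cite{PS}.) It also follows from \eqref{eq:rescale} that moving $V$ by $tK^3$ changes $w_\tau$ by a factor of at most $C(1+t)^3$.

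Tile $V$-space by cubes $B$ of side $K^3$, and write $W(B)$ for the value of a weight at the centre of $B$. Let $\eta_B$ be a translated and rescaled copy of a fixed Schwartz function, with $|\eta_B|\ge1$ on $B$ and Fourier support in $B(0,CK^{-3})$. Let $\theta$ run over the $K\times K$ pieces of $\sigma$. For fixed $V_0$ and $\ell$, Theorem \ref{thm:DW} applies to the functions $\eta_B\tilde g_\theta$ of $(V_1,V_2,V_3)$. By Cauchy--Schwarz,
\[
\Big(\sum_\theta\|\eta_B\tilde g_\theta\|_4^2\Big)^2\le\Big(\sum_\theta W_\theta(B)\Big)\sum_\theta\frac{\|\eta_B\tilde g_\theta\|_4^4}{W_\theta(B)},
\]
and the first factor equals $W_\sigma(B)$. Integrating in $V_0$ and $\ell$, we obtain
\[
\int_{B\times\R}\frac{|\tilde g_P\tilde g_{P'}|^2}{W_\sigma}\le C(K_0,\e)K^\e\sum_\theta\int_{\R^5}\frac{|\eta_B|^4|\tilde g_\theta|^4}{W_\theta(B)}.
\]
Finally, $\sum_B|\eta_B|^4/W_\theta(B)\le C/W_\theta$ by the rapid decay of $\eta_B$. Summing over $B$, $P$, $P'$ and $\sigma$ proves the lemma.
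\end{proof}

Choose $K_0$ so that $3\cdot16^4K_0^{-\e}\le\frac12$, and then $K$ so that $C(K_0,\e)K^{-\e}\le\frac12$. Let $S_*$ be the maximum of $S(\alpha,\beta)$ over the dyadic shapes with $r_1\le\min\{\alpha,\beta\}<K^3r_1$. By induction, Lemma \ref{lem:rec} gives $S(\alpha,\beta)\le(\alpha\beta/\delta)^\e S_*$ whenever $\alpha,\beta\ge r_1$. We apply this to $Q$ itself. Since $W_Q\lesssim1$ on $B(0,c)$, and $\Gamma$ is essentially supported in $B(0,c)\times\R$ by Lemma \ref{lem:freq}, we get
\begin{equation}\label{eq:root}
\|\Gamma\|_4^4\lessapprox S_*+\delta^{10}.
\end{equation}

\subsection{Thin rectangles}

Let $\sigma$ be one of the rectangles occurring in $S_*$. Denote its longer side by $\alpha$; its shorter side is $O(r_1)$, and either orientation may occur. Put
\[
m_\sigma(u)=\chi_0(u)\sum_{\tau\in\mathcal T\cap\sigma}\psi_\tau(u)\int\chi\Big(\frac{\xi(x,u)-\tau}{r}\Big)\,d\mu(x).
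\]
Then $|g_\sigma|\lesssim m_\sigma$ and $m_\sigma+\alpha^2\lesssim W_\sigma$. There are $\lessapprox\alpha/r$ terms in the sum, so \eqref{eq:residual} and \eqref{eq:light} give $m_\sigma\lessapprox\alpha r^{s-1}$. Therefore
\begin{equation}\label{eq:leaf}
\frac{|g_\sigma|^4}{W_\sigma}\lesssim\min\Big\{1,\frac{m_\sigma}{\alpha^2}\Big\}\,m_\sigma|g_\sigma|^2\lessapprox\min\Big\{1,\frac{r^{s-1}}{\alpha}\Big\}\,m_\sigma|g_\sigma|^2.
\end{equation}
On average, the remaining factor $m_\sigma$ is smaller than its maximum.

\begin{lemma}\label{lem:avg}
We have $\displaystyle\int m_\sigma|g_\sigma|^2\lessapprox\alpha^{s-1}r\sum_{\tau\in\mathcal T\cap\sigma}\|f_\tau\|_2^2+\delta^{20}$.
\end{lemma}

\begin{proof}
Errors of size $O(\delta^{20})$, which come from negligible functions and Schwartz tails, are omitted. Let $m'$ be the convolution of $u\mapsto\sup_{B(u,r)}m_\sigma$ with a nonnegative Schwartz kernel of integral one at scale $r$, which is positive at the origin and has Fourier support in $B(0,1/r)$. Then $m_\sigma\lesssim m'$. Since $\xi$ is Lipschitz, for $|u|\le c$ we also have
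\[
m'(u)\lesssim m''(u):=\mu\{x:\xi(x,u)\in\sigma(Cr_1)\}.
\]
By \eqref{eq:freq}, the Fourier supports of $\tilde g_\tau$ and $\tilde g_{\tau'}$ are more than $1/r$ apart when $|\tau-\tau'|\ge Cr_1$. These two functions are then orthogonal in $L^2(m')$. Hence
\begin{equation}\label{eq:orth}
\int m_\sigma|g_\sigma|^2\lessapprox\sum_{\tau\in\mathcal T\cap\sigma}\int m'|\tilde g_\tau|^2\lesssim\sum_{\tau\in\mathcal T\cap\sigma}\int_{\{|u|\le c,\ \psi_\tau(u)\ne0\}}m''|\tilde g_\tau|^2.
\end{equation}

Fix $\tau=(a_0,b_0)\in\mathcal T\cap\sigma$ and $(U_0,U_1,U_2)$ with $\psi_\tau\ne0$. This fixes $F$, $\omega$ and $N=N_\tau(u)$. As $U_3$ varies, $L_u$ rotates about $F$ in the plane orthogonal to $\omega$, with direction vector
\[
v=(u_1,u_3,1)=(U_1,0,1)+U_3\,(-b_0,1,0).
\]
We claim that
\begin{equation}\label{eq:pencil}
\int_{\{|u|\le c\}}m''\,dU_3\lessapprox\alpha^{s-1}r.
\end{equation}
Let $x\in\spt\mu$, and let $p$ be the component of $x-F$ orthogonal to $\omega$, so that $|p|=\dist(x,N)$. From the definitions of $a$ and $b$,
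\[
x-F=(a-a_0)v-t\big(\omega+(b-b_0)(0,1,-u_3)\big),
\]
and the last vector in parentheses, like $\omega$, is orthogonal to $v$. It follows that
\[
|v\cdot p|\lesssim|a-a_0|,\qquad|v\cdot(\omega\times p)|\lesssim|b-b_0|.
\]
Suppose $\xi(x,u)\in\sigma(Cr_1)$. Then $|p|\lesssim\alpha$ by \eqref{eq:residual}. Also, one of the two inner products above, determined by the orientation of $\sigma$, is $O(r_1)$. Both inner products are affine functions of $U_3$. Each has a coefficient of size $\gtrsim|p|$, because $(U_1,0,1)$ and $(-b_0,1,0)$ form an almost orthonormal basis of $\omega^\perp$. So the set of such $U_3\in[-1,1]$ has measure $\lesssim\min\{1,r_1/|p|\}$. By Fubini, the left side of \eqref{eq:pencil} is
\[
\lesssim\int_{N(C\alpha)}\min\Big\{1,\frac{r_1}{\dist(x,N)}\Big\}\,d\mu(x).
\]
A dyadic decomposition, using \eqref{eq:light} and $s>1$, now gives \eqref{eq:pencil}.

By \eqref{eq:freq}, the $U_3$-frequency of $\tilde g_\tau$ is at most $\delta^{-2\e}$. Bernstein's inequality gives $\sup_{U_3}|\tilde g_\tau|^2\lessapprox\int|\tilde g_\tau|^2\,dU_3$. Together with \eqref{eq:pencil}, this bounds the $\tau$th term on the right of \eqref{eq:orth} by $\lessapprox\alpha^{s-1}r\|\tilde g_\tau\|_2^2$. Since $|g_\tau|\le|f_\tau|$, the lemma follows.
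\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:L4}]
As $W_\sigma\ge\delta$, we may replace $\tilde g_\sigma$ by $g_\sigma$ in $S_*$ at the cost of a constant factor and an error $O(\delta^{10})$. Sum \eqref{eq:leaf} over the rectangles of a given shape and apply Lemmas \ref{lem:avg} and \ref{lem:L2}. This gives
\[
S_*\lessapprox\delta^s\max_{r\le\alpha\le1}\ \alpha^{s-1}r\,\min\Big\{1,\frac{r^{s-1}}{\alpha}\Big\}.
\]
Because $1<s<2$, the maximum is attained at $\alpha=r^{s-1}$, where it equals $r^{1+(s-1)^2}$. Recalling that $r=\delta^{1/2}$, we obtain \eqref{eq:L4} from \eqref{eq:root}.
\end{proof}

\section{A counterexample in dimension $3k+1$}

We now prove Theorem \ref{thm:example}. The construction places the base and the apex in nearly orthogonal flats, as in Lenz's configuration from discrete geometry. It uses a lattice as in \cite{Falconer}, and treats one tuple of cubes at a time as in \cite{Keleti}.

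We may assume that $d=3k+1$ and $s>k$. Write points as $(v,t,w)\in\R^k\times\R\times\R^{2k}$, and let $I_s(\mu)=\iint|x-y|^{-s}\,d\mu(x)\,d\mu(y)$. We use repeatedly the following fact, which is proved by truncating the kernel:
\begin{itemize}
\item[$(*)$] if measures $\mu_n$ on a fixed ball converge weakly to $\mu$, and are uniformly $s'$-Frostman for some $s'>s$, then $I_s(\mu_n)\to I_s(\mu)$.
\end{itemize}

Let $\mathbf D=(D_0,\dots,D_k,D)$ be pairwise disjoint closed cubes and let $\e>0$. We say that a compact set $Z$ has property $P(\mathbf D,\e)$ if
\[
\mathcal L\{\Vol_{k+1}(x_0,\dots,x_k,x)^2:x\in Z\cap D\}<\e\quad\text{whenever }x_i\in Z\cap D_i\text{ for all }i.
\]
This property passes to compact subsets of $Z$. By compactness and outer regularity, it also passes to a sufficiently small closed neighbourhood of $Z$.

\begin{lemma}\label{lem:step}
Let $\mu$ be a probability measure with a smooth, compactly supported density. Given $\mathbf D$, $\e$ and $\eta>0$, there is another such measure $\mu'$ with $\spt\mu'\subset(\spt\mu)(\eta)$ and $I_s(\mu')\le I_s(\mu)+\eta$, whose support has property $P(\mathbf D,\e)$.
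\end{lemma}

\begin{proof}
We modify $\mu$ finitely many times. By $(*)$, each modification can be made to change the mass and the energy as little as we like.

Using a smooth partition of unity, split $\mu$ into one piece near each of the cubes and a remainder vanishing near all of them. Replace the piece near $D_i$ by a Riemann sum in $w$, so that it becomes a finite sum of smooth measures on flats $\{w=c_i\}$. Replace the piece near $D$ by a Riemann sum in $v$, so that it lives on finitely many flats $\{v=v_*\}$. These Riemann sums are uniformly $(k+1)$-Frostman.

Shifting the grids generically, we can make every possible tuple $c_0,\dots,c_k$ affinely independent. We then cut off the piece near $D$ smoothly, so that on its support $w$ avoids the affine spans of these finitely many tuples. This is possible because the spans are null sets in $\R^{2k}$.

Now fix one choice of flats $(c_0,\dots,c_k,v_*)$. On the support of the piece in $\{v=v_*\}$, the vectors $w-c_i$ are linearly independent. So $t$ and the functions
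\[
q_i=t^2+|w-c_i|^2,\qquad 0\le i\le k,
\]
can be completed to local coordinates on this flat by $k-1$ further functions.

Take $\gamma<1/(2k+2)$ so close to $1/(2k+2)$ that $k+\gamma>s$ and $k-1+(2k+3)\gamma>s$. Let $n$ be a large integer and $\delta=n^{-1/\gamma}$. For $m\in\{n,n^2\}$, let $\beta_m$ be a smooth, nonnegative, $1/m$-periodic function of mean one, supported in $m^{-1}\Z+[-\delta,\delta]$ and bounded by $C/(m\delta)$. The integrals of $\beta_n$ and $\beta_{n^2}$ over an interval of length $\varrho\le1$ are $O(\varrho^\gamma)$ and $O(\varrho^{2\gamma})$ respectively.

Multiply the measure on each flat $\{w=c_i\}$ by $\beta_n(t)$, and the measure on $\{v=v_*\}$ by $\beta_n(t)\prod_i\beta_{n^2}(q_i)$. As $n\to\infty$, the new measures converge weakly to the old ones. They are uniformly Frostman, with exponents $k+\gamma$ and $k-1+(2k+3)\gamma$, so $(*)$ applies.

For $x_i=(v_i,t_i,c_i)$ and $x=(v_*,t,w)$ in the new supports,
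\[
|x-x_i|^2=\big(|v_*-v_i|^2+t_i^2\big)+(q_i-2tt_i),\qquad q_i-2tt_i\in n^{-2}\Z+O(\delta).
\]
Once the base is fixed, the vector $(|x-x_i|^2)_{i=0}^k$ thus lies within $O(\delta)$ of a set of $O(n^{2k+2})$ points. By the Cayley--Menger formula, the squared volume is a polynomial in this vector with bounded coefficients. Its values therefore form a set of measure $O(n^{2k+2}\delta)$, which tends to $0$ uniformly in the base.

The new measures are still smooth on the same flats, and their supports have only shrunk. We can therefore treat the finitely many choices of flats one after another, until the support has property $P(\mathbf D,\e)$. Finally, normalize the mass and convolve with a narrow smooth bump. This does not increase the energy, and it preserves the property if the bump is narrow enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Enumerate all pairs $(\mathbf D,\e)$ in which $\e$ and the vertices of the cubes are rational. Apply Lemma \ref{lem:step} to them in turn. Choose the numbers $\eta$ to be summable, and to decrease so fast that all later supports stay inside a closed neighbourhood in which each earlier property holds. Let $\mu$ be a weak limit point of the resulting measures, and let $E=\spt\mu$. Then $I_s(\mu)<\infty$, so $\hdim(E)\ge s$, and $E$ has all the properties $P(\mathbf D,\e)$.

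If $x_0,\dots,x_k\in E$ are not distinct, the only volume is $0$. Otherwise, every rational cube $D$ avoiding these points can be completed to a tuple $\mathbf D$ with $x_i\in D_i$. So the volumes with apex in $E\cap D$ form a null set. Countably many such cubes cover $E\setminus\{x_0,\dots,x_k\}$, and the theorem follows.
\end{proof}

\end{document}
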